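\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\proof}{\noindent{\sl Proof.\/} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\qed{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{\sl Completing the square in a scale invariant\\ fourth order inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\sl We give a short proof of the theorem of Benguria,
Catto, Dolbeault and Monneau on the sharp inequality
\[
\int_\R u''{}^2\,dx-\int_\R u''\,u^2\,dx\geq I\int_\R u^4\,dx
\]
and its periodic minimizers. An elementary shooting argument provides a
periodic function. Its rescalings are used to write the difference of the two
sides as the integral of a square. The bounds $-1/4<I<-9/64$, the existence,
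uniqueness and change of sign of the periodic minimizers, and the absence of
minimizers on the line all follow, with no minimizing sequence to control.}

\medskip
\noindent{\small{\bf AMS classification.} Primary: 26D10, 49K15 --
Secondary: 34B15, 34C25}

\section{Introduction}\label{Intro}

This note is about the best constant $I$ in the inequality
\begin{equation}\label{MainIneq}
\int_\R u''{}^2\,dx-\int_\R u''\,u^2\,dx\geq I\int_\R u^4\,dx\,,
\qquad u\in L^4(\R)\,,\quad u''\in L^2(\R)\,.
\end{equation}
For an interval $J$, set
\[
Q_J(u):=\frac{\int_J\big(u''{}^2-u''\,u^2\big)\,dx}{\int_J u^4\,dx}\;.
\]
Thus $I$ is the infimum of $Q_\R$, a quotient which is unchanged by
translations and by the scaling $u\mapsto\sigma^2\,u(\sigma\,\cdot)$.

R.D.~Benguria, I.~Catto, J.~Dolbeault and R.~Monneau \cite{BCDM} were led to
\eqref{MainIneq} by the commutation approach to Lieb--Thirring inequalities for
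fourth order operators, for which we refer to \cite{HLO}. They obtained the
following result, which we prove again in full.

\begin{theorem}\label{Main}
The best constant satisfies $-1/4<I<-9/64$, and equality holds in
\eqref{MainIneq} only for $u\equiv0$. For every $T>0$,
\[
I=\min\big\{Q_{(0,T)}(u)\;:\;u\in C^\infty(\R/T\Z)\,,\ u\not\equiv0\big\}\,.
\]
Up to translations, exactly one minimizer has minimal period $T$, and it
changes sign.
\end{theorem}

The proof in \cite{BCDM}, the only earlier one known to us, reduces a minimizing
sequence to monotone arcs and then rules out the degeneration of these arcs.
Further arguments, based on the Euler--Lagrange equation, are needed for the two
strict bounds, for uniqueness and for non-attainment on $\R$. Here we construct
a number $\kappa\in(3/8,1/2)$ and two functions $A,W\in C^1(\R^2)$ such that,
for every $u$,
\begin{equation}\label{Square}
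u''{}^2-u''\,u^2+\kappa^2\,u^4=\big(u''-A(u,u')\big)^2+\frac{d}{dx}\,W(u,u')\,.
\end{equation}
The whole theorem, with $I=-\kappa^2$, can be read from this identity. The step
that makes the construction short is to write the derivative of the would-be
minimizer as a product of solutions of two Schr\"odinger equations. Only
first-course facts on ordinary differential equations are then required, and no
result of \cite{BCDM} is used.

Several ideas are borrowed. Identity \eqref{Square} is an instance of
Weierstrass' method of fields of extremals, applied to integral inequalities in
\cite[Chapter~VII]{HLP}. Homogeneous solutions of the Hamilton--Jacobi equation
are standard in scale invariant control problems such as Fuller's \cite{ZB}.
For second order Lagrangians without scale invariance, periodic minimizers were
studied by A.~Leizarowitz and V.J.~Mizel \cite{LM} and by M.~Marcus and
A.J.~Zaslavski \cite{MZ}, and the absence of crossings in the $(u,u')$-plane by
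M.A.~Peletier \cite{P}. Our shooting problem is, in other unknowns, the one
solved numerically in \cite[Section~4]{BCDM}. The values $\kappa=1/2$ and
$\kappa=3/8$ are suggested by two explicit, non-sharp completions of the square
in \cite[Section~2]{BCDM}. Products of solutions of Schr\"odinger equations are
familiar from the theory of the KdV equation, but we have not met
System~\eqref{System} below elsewhere.

Section~\ref{Prelim} constructs the periodic profile. Section~\ref{Proof}
contains the proofs of \eqref{Square} and of Theorem~\ref{Main}.
Section~\ref{Numerics}, which is not needed for the theorem, justifies a
numerical scheme of \cite{BCDM}.

\section{Preliminary results}\label{Prelim}

For $0<\kappa\leq1/2$, let $(U,f,g)$ be the maximal solution of
\begin{equation}\label{System}
\left\{\begin{array}{l}
U'=-f\,g\,,\qquad f''=\big(\tfrac12-\kappa\big)\,U f\,,\qquad
g''=\big(\tfrac12+\kappa\big)\,U g\,,\\[6pt]
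U(0)=g(0)=1\,,\qquad f(0)=g'(0)=0\,,\qquad f'(0)=\kappa\,.
\end{array}\right.
\end{equation}

\begin{lemma}{\rm [Three identities]}\label{lem:identities}
We have
\begin{equation}\label{Wronskian}
f'g-f\,g'=\kappa\,U^2\,,
\end{equation}
and the functions $Y:=3\,Uf'+f^2g$ and $Z:=3\,Ug'+f\,g^2$ satisfy
\begin{equation}\label{YZ}
Y'=\big(\tfrac32-4\kappa\big)\,U^2f\,,\qquad
Z'=\big(\tfrac32+4\kappa\big)\,U^2g\,.
\end{equation}
\end{lemma}
\proof Both sides of \eqref{Wronskian} equal $\kappa$ at $0$ and have derivative
$-2\kappa\,Ufg$. Then \eqref{YZ} follows from $Y'=3\,Uf''-f\,(f'g-fg')$ and
$Z'=3\,Ug''+g\,(f'g-fg')$.\qed

\begin{lemma}{\rm [Shooting]}\label{lem:shooting}
The function $g$ has a first positive zero $\tau=\tau(\kappa)$. Moreover $f>0$
on $(0,\tau]$, $U(\tau)<0$ and $g'(\tau)<0$. The map $\kappa\mapsto f'(\tau)$ is
continuous, negative for $\kappa\leq3/8$, and positive for $\kappa=1/2$.
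\end{lemma}
\proof Let $[0,\tau)$ be the largest interval on which the solution exists and
$g>0$. Since $(f/g)'=\kappa\,U^2/g^2$, we have $f>0$, hence $U'<0$, on
$(0,\tau)$. In particular $U\leq1$, so that $f''\leq f$ and $g''\leq g$. By
Gronwall's lemma, $f$ and $g$ are bounded on bounded subsets of $[0,\tau)$, and
then so are $U$, $f'$ and $g'$. Thus, if $\tau$ is finite, the solution
continues beyond $\tau$ and $g(\tau)=0$.

If $U$ were nonnegative on $[0,\tau)$, convexity would give $f\geq\kappa\,x$ and
$g\geq1$. Then $\tau=\infty$ and $U'\leq-\kappa\,x$, which is absurd. So
$U\leq-c<0$ on some interval $[x_1,\tau)$. There $g''\leq-\frac c2\,g$, and
Sturm's comparison theorem shows that $\tau$ is finite. At $\tau$,
\eqref{Wronskian} reads $-f\,g'=\kappa\,U^2>0$, whence $f(\tau)>0>g'(\tau)$. As
this zero of $g$ is simple, $\tau$ and $f'(\tau)$ depend continuously
on~$\kappa$.

If $\kappa=1/2$, then $f'\equiv1/2$. If $\kappa\leq3/8$, then $Y$ is
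nondecreasing on $[0,\tau]$, so that
$3\,U(\tau)f'(\tau)=Y(\tau)\geq Y(0)=3\kappa>0$ and $f'(\tau)<0$.\qed

By the intermediate value theorem, we can fix
\begin{equation}\label{Choice}
\kappa\in(3/8,1/2)\quad\mbox{such that}\quad f'(\tau)=0\,.
\end{equation}
This choice is in force until the end of Section~\ref{Proof}.

\begin{lemma}{\rm [The periodic profile]}\label{lem:profile}
The solution of \eqref{System} is global, and $U$ and $f'g'$ are
$2\tau$-periodic. The function $U$ is even, with $U'<0$ on $(0,\tau)$ and
$U(0)>0>U(\tau)$. Moreover
\begin{equation}\label{Transverse}
3\,U'{}^2-2\,U\,U''>0\quad\mbox{on }\R\,.
\end{equation}
\end{lemma}
\proof The triples $(U,-f,g)(-x)$ and $(U,f,-g)(2\tau-x)$ solve the same
differential equations as $(U,f,g)$, with the same Cauchy data at $0$ and at
$\tau$ respectively. By uniqueness, both coincide with $(U,f,g)$. Hence the
solution is global, $U$ is even, and $(U,f,g)(x+2\tau)=(U,-f,-g)(x)$.

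It remains to check \eqref{Transverse} on $[0,\tau]$. There, by \eqref{YZ} and
\eqref{Choice}, $Y$ strictly decreases to $Y(\tau)=0$, while $Z$ strictly
increases from $Z(0)=0$. Therefore $g\,Y>0$ on $[0,\tau)$, $f\,Z>0$ on
$(0,\tau]$, and
\[
2\,U'{}^2-3\,U\,U''=g\,Y+f\,Z>0\quad\mbox{on }[0,\tau]\,.
\]
Multiplying by $\frac23$ and adding $\frac53\,U'{}^2$ gives
\eqref{Transverse}.\qed

\section{Proof of the main result}\label{Proof}

We denote by $(v,p)$ the points of the phase plane. The rescalings of $U$ fill
this plane and provide a system of polar coordinates.

\begin{lemma}{\rm [Polar coordinates]}\label{lem:polar}
The map $\Phi(\sigma,t):=\big(\sigma^2\,U(t),\sigma^3\,U'(t)\big)$ is a smooth
diffeomorphism from $(0,\infty)\times\R/2\tau\Z$ onto $\R^2\setminus\{0\}$.
\end{lemma}
\proof The Jacobian $\sigma^4\,(2\,UU''-3\,U'{}^2)$ does not vanish, by
\eqref{Transverse}. On $(0,\tau)$, the ratio $U/|U'|^{2/3}$ has derivative
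$\frac13\,|U'|^{-5/3}\,(2\,UU''-3\,U'{}^2)<0$, and it goes from $+\infty$ to
$-\infty$. So, if $p<0$, the value of $v/|p|^{2/3}$ determines a unique
$t\in(0,\tau)$, and $p$ then determines $\sigma$. The half-plane $p>0$
corresponds in the same way to $t\in(-\tau,0)$, and the two halves of the axis
$p=0$ correspond to $t=0$ and $t=\tau$.\qed

Now introduce the smooth $2\tau$-periodic functions
\[
a:=4\,f'g'\,,\qquad b:=2\,U''-U^2\,,\qquad
w:=\tfrac17\,\big(2\,a\,U+3\,b\,U'\big)\,,
\]
and define $A$ and $W$ by $A(0,0)=W(0,0)=0$ and
\[
A\big(\Phi(\sigma,t)\big):=\sigma^4\,U''(t)\,,\qquad
W\big(\Phi(\sigma,t)\big):=\sigma^7\,w(t)\,.
\]
These functions are smooth away from the origin, and homogeneous of degrees $4$
and $7$ under $(v,p)\mapsto(\sigma^2v,\sigma^3p)$. Differentiation in $v$ or $p$
lowers the degree by $2$ or $3$, so $A$, $W$ and their gradients tend to $0$ at
the origin. Hence $A,W\in C^1(\R^2)$.

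\begin{proposition}{\rm [Completion of the square]}\label{prop:square}
For every $u\in H^2_{\rm loc}(\R)$, Identity \eqref{Square} holds almost
everywhere.
\end{proposition}
\proof We have $U''=-(f'g+fg')$ and $\kappa\,U^2=f'g-fg'$. Subtracting the
squares gives
\begin{equation}\label{Energy}
U''{}^2+a\,U'=\kappa^2\,U^4\,.
\end{equation}
From \eqref{System} we also get $U'''=U\,U'-2\,f'g'$ and
$a'=2\,U\,(f'g+fg')+4\kappa\,U\,(f'g-fg')$, that is,
\begin{equation}\label{ab}
b'=-a\,,\qquad a'=4\kappa^2\,U^3-2\,U\,U''\,.
\end{equation}
By \eqref{ab} and then \eqref{Energy},
\begin{equation}\label{wprime}
7\,w'=8\kappa^2\,U^4-4\,U^2\,U''-a\,U'+3\,b\,U''=7\,\big(a\,U'+b\,U''\big)\,.
\end{equation}
Differentiating the definition of $W$ in $\sigma$ and in $t$, we find that, at
the point $\Phi(\sigma,t)$,
\begin{align*}
2\,\sigma\,U\,W_v+3\,\sigma^2\,U'\,W_p&=\sigma^6\,\big(2\,a\,U+3\,b\,U'\big)\,,\\
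\sigma^2\,U'\,W_v+\sigma^3\,U''\,W_p&=\sigma^7\,\big(a\,U'+b\,U''\big)\,.
\end{align*}
The determinant of this system is the Jacobian of $\Phi$, so its only solution
is $W_v=\sigma^5a$, $W_p=\sigma^4b$. In view of \eqref{Energy} and of the
definition of $b$, this gives
\[
p\,W_v=\kappa^2\,v^4-A^2\,,\qquad W_p=2\,A-v^2\,,
\]
and these relations extend to the origin by continuity. As $u$ and $u'$ are
locally absolutely continuous, the chain rule yields
\[
\frac d{dx}\,W(u,u')=\kappa^2\,u^4-A(u,u')^2+2\,A(u,u')\,u''-u^2\,u''\,,
\]
which is \eqref{Square}.\qed

\noindent{\sl Proof of Theorem~\ref{Main}.\/} Let either $J=(0,T)$ and
$u\in H^2_{\rm loc}(\R)$ be $T$-periodic, or $J=\R$ and $u$ be as in
\eqref{MainIneq}. In the second case $u$ and $u'$ tend to $0$ at infinity,
because
$|u(x)|+|u'(x)|\leq C\,\big(\|u\|_{L^4(x,x+1)}+\|u''\|_{L^2(x,x+1)}\big)$. In
both cases the last term of \eqref{Square} integrates to zero, so that, for
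$u\not\equiv0$,
\begin{equation}\label{Deficit}
Q_J(u)=-\kappa^2+\frac{\int_J\big(u''-A(u,u')\big)^2\,dx}{\int_J u^4\,dx}\;.
\end{equation}
Thus $Q_J(u)\geq-\kappa^2$, with equality if and only if $u''=A(u,u')$. By the
definition of $A$, this equation is solved by
\[
U_{\sigma,t}(x):=\sigma^2\,U(\sigma\,x+t)\,,\qquad\sigma>0\,,\quad t\in\R\,.
\]
These functions take all nonzero Cauchy data, by Lemma~\ref{lem:polar}. Since
$A$ is of class $C^1$, the Cauchy--Lipschitz theorem shows that there is no
other nonzero solution.

By Lemma~\ref{lem:profile}, $U_{\sigma,t}$ is smooth, changes sign and has
minimal period $2\tau/\sigma$. Hence the minimum of the periodic problem is
$-\kappa^2$ for every $T$, and the minimizers of minimal period $T$ are exactly
the translates of $U_{2\tau/T,\,0}$. No $U_{\sigma,t}$ belongs to $L^4(\R)$, so
$Q_\R$ never takes the value $-\kappa^2$.

Finally, let $u_n:=\eta_n\,U$, where the cut-off functions $\eta_n$ are bounded
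in $C^2(\R)$, equal to $1$ on $[-n,n]$ and to $0$ outside $[-n-1,n+1]$. Then
$u_n''-A(u_n,u_n')$ is uniformly bounded and vanishes outside two intervals of
length one, whereas $\int_\R u_n^4\,dx\to\infty$. By \eqref{Deficit},
$Q_\R(u_n)\to-\kappa^2$. Therefore $I=-\kappa^2$, and \eqref{Choice} gives
$-1/4<I<-9/64$.\qed

\section{On the computation of the infimum}\label{Numerics}

Let $\kappa\in(0,1/2]$ be arbitrary again. Identities
\eqref{Energy}--\eqref{wprime} rely only on \eqref{System}, so they remain
valid. Eliminating $a$ from \eqref{ab}, we see that $U$ solves the
Euler--Lagrange equation
\[
U^{(iv)}-2\,U\,U''-U'{}^2+2\kappa^2\,U^3=0
\]
with $U(0)=1$, $U''(0)=-\kappa$ and $U'(0)=U'''(0)=0$. The second scheme of
\cite[Section~4]{BCDM} integrates this Cauchy problem up to the first positive
critical point and adjusts $\kappa^2$ until the quotient on that interval equals
$-\kappa^2$. It gives $I\approx-0.1580$. The existence of the critical point and
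the uniqueness of the root are reported there as numerical observations. Both
can now be proved.

\begin{corollary}{\rm [Validity of the scheme]}
For every $\kappa\in(0,1/2]$, the first positive critical point of $U$ is
$\tau(\kappa)$, and $Q_{(0,\tau)}(U)+\kappa^2$ has the sign of $I+\kappa^2$. In
particular it vanishes only for $\kappa^2=-I$.
\end{corollary}
\proof The first claim is contained in Lemma~\ref{lem:shooting}. By that lemma,
every zero of $\kappa\mapsto f'(\tau)$ satisfies \eqref{Choice}, so it equals
$\sqrt{-I}$ by Section~\ref{Proof}. Hence $f'(\tau)$ has the sign of
$I+\kappa^2$. By \eqref{Energy} and \eqref{wprime},
\[
\int_0^\tau\big(U''{}^2-U''\,U^2+\kappa^2\,U^4\big)\,dx=w(\tau)-w(0)
=\tfrac87\,U(\tau)\,g'(\tau)\,f'(\tau)\,,
\]
and $U(\tau)\,g'(\tau)>0$.\qed

We end with the origin of System \eqref{System}. As noted in \cite{BCDM},
minimizers satisfy the first integral
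$2\,U'\,U'''=U''{}^2+2\,U\,U'{}^2-\kappa^2\,U^4$. Where $U'\neq0$, this says
that $R_\pm:=(U''\pm\kappa\,U^2)/U'$ solve the Riccati equations
\[
R_\pm'+\tfrac12\,R_\pm^2=(1\pm2\kappa)\,U\,.
\]
The substitutions $R_-=2f'/f$ and $R_+=2g'/g$ make these equations linear, and
$R_++R_-=2\,U''/U'$ shows that $U'$ is a constant multiple of $f\,g$.

\end{document}
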